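# Period of the excited strip domain structure at arbitrary amplitude and bias field

Claude

*Autonomous unpublished manuscript*

**Abstract**

The statistical theory of a strip domain structure in an oscillating magnetic field is extended to large amplitudes and to every bias field below saturation. The effective temperature is derived from the equations of motion of randomly pinned domain walls. It is bounded, and at large amplitude it is inversely proportional to the amplitude. The free energy is obtained from the full anharmonic interaction of the walls, with an error estimate uniform in their number. We find an explicit formula for the period and prove that, within this theory, the period is nonmonotonic in both frequency and amplitude.

*PACS:* 75.70.Kw, 05.70.Ce

*Keywords:* Magnetic film; Domain structure; Random pinning; Effective temperature

# 1. Introduction

An oscillating magnetic field changes the period of a strip domain structure (SDS). This has been known since experiments on silicon iron [1], and the measured period depends nonmonotonically on the frequency $\omega$ and amplitude $H$ [2]. Denisova [3,4] proposed a statistical explanation: film nonuniformities randomize the motion of the domain walls (DWs), and the entropy of this motion shifts the period.

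The calculation in [3] has three restrictions. First, the random DW velocity is estimated by the forced one, so the effective temperature grows as $H^2$ and the calculated curve departs from experiment at large $H$. A decay $T_{eff}\sim H^{-1}$ is mentioned there without derivation. Second, the free energy is harmonic, and both branches of the spectrum are replaced by straight lines. Third, the period is found only numerically and at zero bias field.

Related results exist for other problems. Giuliani, Lebowitz and Lieb [5,6] proved that the ground state of straight DWs is periodic, in [6] at any magnetization. Jansen et al. [7] justified the low-temperature Gaussian approximation for Lennard-Jones chains. Koshelev and Vinokur [8] introduced a "shaking temperature" for a lattice drifting steadily through disorder.

Here we remove the three restrictions. We keep the postulates of [3]: the DWs are straight, their driven motion has a linear restoring force, and the excited SDS has the classical Gibbs distribution of its magnetic energy at the kinetic temperature of the random motion. These postulates are not derived. The main results are Eqs. (12)–(15) for the temperature and Eq. (32) for the period.

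# 2. Effective temperature of the pinned SDS

Let $h$ be the film thickness, $L_y$ the DW length, $M$ the magnetization, and $m$ and $\lambda$ the DW mass and damping per unit area. We measure lengths in units of $h$, fields in units of $4\pi M$, frequencies in units of $\Omega=(8M^2/mh)^{1/2}$, and energies in units of $E_0=4\pi M^2h^2L_y$. We put $\beta=\lambda/m\Omega$ and $\tau=k_BT_{eff}/E_0$.

Consider $2N$ walls ($N\ge2$) at positions $\xi_n$, continued periodically. The $n$-th domain has width $d_n=\xi_n-\xi_{n-1}>0$ and magnetization $s=(-1)^n$. With $L=d_1+\dots+d_{2N}$, the energy relative to the saturated film is

$$E=2Nl+2H_0\sum_{n\ \rm odd}d_n+E_m,\qquad E_m=\frac1{4\pi}\int_0^L\!dx\int_{-\infty}^\infty\!dx'\,[s(x)s(x')-1]K(x-x'). \tag{1}$$

Here $l$ is the characteristic length, $H_0\ge0$ is the bias field, and $K(x)=\ln(1+x^{-2})$.

In the regular SDS the widths $\bar d_n$ equal $a$ for odd $n$ and $b$ for even $n$. With $p=a+b$, $\eta=2\pi/p$ and $\rho=2\pi a/p$, Eq. (1) gives $E=Lw/\pi$, where

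$$w(\eta,\rho;l)=\eta l+\rho(H_0-1)+\frac{\rho^2}{2\pi}+\frac4{\pi\eta}\sum_{n=1}^\infty\frac{1-e^{-\eta n}}{n^3}\sin^2\frac{\rho n}2 \tag{2}$$

is the Kooy–Enz energy [9]. Small deviations $x_n$ from this structure have energy $x\cdot Dx/\pi$, where

$$(Dx)_n=\sum_{n'\ne n}(-1)^{n'-n+1}K(\xi_{n'}-\xi_n)(x_n-x_{n'}). \tag{3}$$

The eigenvalues of $D$ at wave number $q$ give the acoustic and optical branches (cf. [10]):

$$\omega_{1,2}^2(q)=B(0)-2\sum_{n\ge1}K(np)(1-\cos nq)\mp|B(q)|,\qquad B(q)=\sum_{n\in\mathbb Z}K(np+a)e^{inq}. \tag{4}$$

By Eq. (18) below, all of them are positive except that of the uniform translation.

Throughout, $(a,b)$ ranges over a fixed compact set of positive widths unless stated otherwise. Positive constants $c,C$ are independent of $N$, $H$, $\tau$ and $\hbar$, while $C_N$ may depend on $N$. In this section they may depend on $\omega$, $\beta$, and on $r_c$ and an upper bound for $H_f$, both defined next.

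In a nonuniform film the equations of motion are

$$\ddot x_n+\beta\dot x_n+(Dx)_n=(-1)^n\pi H\cos\omega t+f_n(x_n)-\bar f,\qquad \sum_nx_n=0. \tag{5}$$

Subtracting the mean $\bar f$ of the forces $f_n(x_n)$ excludes motion of the SDS as a whole. We take $f_n=-u_n'$, where the pinning potentials $u_n$ are independent copies of a nonconstant stationary $C^2$ random function with

$$|u_n|\le\pi H_fr_c,\qquad |f_n|\le\pi H_f,\qquad |f_n'|\le\pi H_f/r_c. \tag{6}$$

We write $\langle f_n(x)f_n(0)\rangle=\int\sigma(\kappa)e^{i\kappa x}d\kappa$. By Eq. (6), both integrals $\int\kappa^{\pm2}\sigma\,d\kappa$ are finite.

Let $x_n=x_n^0+X_n$, where the forced motion in a perfect film is

$$x_n^0=(-1)^nA\cos\theta,\qquad \theta=\omega t-\theta_0,\qquad A=\frac{\pi H}{\sqrt{[\omega^2-\omega_2^2(0)]^2+\beta^2\omega^2}}. \tag{7}$$

The definition of the effective temperature in [3] becomes

$$\tau=\frac2\pi\|\dot X\|^2,\qquad \|Y\|^2=\Big\langle\limsup_{t\to\infty}\frac1{2Nt}\sum_n\int_0^tY_n^2\,dt'\Big\rangle. \tag{8}$$

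The estimates below hold for any initial conditions.

*Energy balance.* The force is bounded and every mode is damped, so $X$ and $\dot X$ remain bounded. Multiplying the equation for $X_n$ by $\dot X_n$ shows that $\beta\dot X_n^2$ and $\dot X_nf_n$ have the same average over $t$ and $n$. Since $\dot x_nf_n=-du_n/dt$ averages to zero, this is also the average of $-\dot x_n^0f_n$. Hence $\beta\|\dot X\|^2\le\pi H_f\min(\|\dot X\|,A\omega)$, and

$$\tau\le\min\Big(\tau_{\max},\ \frac{2H_fA\omega}\beta\Big),\qquad \tau_{\max}=\frac{2\pi H_f^2}{\beta^2}. \tag{9}$$

*Large amplitudes.* Let $Y$ be the response of the left side of Eq. (5) to a force $\varphi_n-\bar\varphi$, and put $g_n(t)=\int_0^te^{t'-t}\varphi_n(t')dt'$. In each mode the transfer function from $g$ to $\dot Y$ is $i\nu(1+i\nu)/(\omega_j^2(q)-\nu^2+i\beta\nu)$. It is bounded uniformly in $\nu$, $j$ and $q$. Causality and Plancherel's theorem, applied also to the transfer function from $g$ to $Y$, give

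$$\|\dot Y\|\le C\|g\|,\qquad \|Y\|\le C_N\|g\|. \tag{10}$$

Suppose now that $\dot x_n^0\varphi_n=\dot V_n+W_n$. For any subinterval $I$ of a period $\mathcal T$ of the field,

$$\Big|\int_I\varphi_n\,dt\Big|\le\frac C{\sqrt{1+A}}\Big(\max_{\mathcal T}|\varphi_n|+\max_{\mathcal T}|V_n|+\int_{\mathcal T}|W_n|\,dt\Big). \tag{11}$$

For $A\le1$ this is immediate. For $A>1$ we argue as in van der Corput's lemma. The part of $I$ where $|\sin\theta|\le A^{-1/2}$ has length at most $CA^{-1/2}$. The rest consists of at most three intervals, on which both the maximum and the total variation of $1/|\dot x_n^0|$ are at most $CA^{-1/2}$. Integrating $\dot V_n/\dot x_n^0$ by parts there proves Eq. (11).

A second integration by parts bounds $|g_n(t)|$ by an exponentially weighted sum of the right sides of Eq. (11) over the current and earlier periods. Thus $\|g\|$ is at most a constant times their root mean square.

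Take $\varphi_n=f_n(x_n)$, $V_n=-u_n(x_n)$ and $W_n=-\dot X_nf_n(x_n)$. Equations (6) and (9) give $\|g\|\le CH_f(1+A)^{-1/2}$. Therefore $\|X\|\le C_NH_f(1+A)^{-1/2}$ and

$$\tau\le\frac{CH_f^2}{1+A}. \tag{12}$$

This bound is uniform in $N$ and does not require weak pinning.

*Explicit formula.* Let $X^{(1)}$ be the response to $f_n(x_n^0)$, and let $\tau_1=(2/\pi)\|\dot X^{(1)}\|^2$. The difference $X-X^{(1)}$ is the response to $\varphi_n=f_n(x_n)-f_n(x_n^0)$. For this force $V_n=u_n(x_n^0)-u_n(x_n)$, and $W_n$ is unchanged. We have $|\varphi_n|+|V_n|\le CH_f|X_n|$ and $\max_{\mathcal T}|X_n|\le C\int_{\mathcal T}(|X_n|+|\dot X_n|)dt$. Equations (10) and (11) then give $\|\dot X-\dot X^{(1)}\|\le C_NH_f^2/(1+A)$, so that

$$|\tau-\tau_1|\le C_NH_f^3(1+A)^{-3/2}. \tag{13}$$

The $k$-th Fourier coefficient of $f_n(\pm A\cos\theta)$ has zero mean and variance $\int\sigma J_k^2(\kappa A)d\kappa$, where $J_k$ is the Bessel function. The coefficients of different walls are independent. Consequently

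$$\tau_1=\frac4\pi\sum_{k\ge1}R(k\omega)\int\sigma(\kappa)J_k^2(\kappa A)\,d\kappa,\qquad R(\nu)=\frac1{2N}{\sum_{j,q}}'\frac{\nu^2}{[\omega_j^2(q)-\nu^2]^2+\beta^2\nu^2}, \tag{14}$$

where the prime omits the translation. For weak pinning this is the leading term at every amplitude. As $A\to0$, the bound $\sum_{k\ge1}J_k^2(z)\le z^2/4$ and dominated convergence give $\tau_1\simeq A^2R(\omega)\langle f'^2\rangle/\pi\propto H^2$.

For $A\to\infty$ we use the inequalities $|J_k(z)|\le z^{-1/3}$ for $z>0$ [11] and $J_k^2(z)\le2/(\pi\sqrt{z^2-k^2})$ for $z>k$ [12]. They imply $zJ_k^2(z)\le Ck^{1/3}$. Since $R(k\omega)\le Ck^{-2}$ and $\int\sigma|\kappa|^{-1}d\kappa<\infty$, we may insert $\pi zJ_k^2(z)=1+(-1)^k\sin2z+o(1)$ into Eq. (14). The sine drops out by the Riemann–Lebesgue lemma. The error (13) is of higher order, so for fixed $N$ and any pinning strength

$$\lim_{H\to\infty}H\tau=H_1\equiv\frac4{\pi^3}\sqrt{[\omega^2-\omega_2^2(0)]^2+\beta^2\omega^2}\ \sum_{k\ge1}R(k\omega)\int\frac{\sigma(\kappa)}{|\kappa|}d\kappa>0. \tag{15}$$

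As $\omega\to0$, each mode contributes the same amount $\pi/(4N\beta)$ to $\omega\sum_kR(k\omega)$. In this limit, equipartition of the kinetic energy therefore follows from the dynamics.

# 3. Thermodynamic functions of the anharmonic SDS

To evaluate the statistical integral we need estimates of $E_m$ valid for all configurations, including those with very narrow or very wide domains.

*Lower bound on the energy.* Following [6], we decompose the kernel into exponentials, $K(x)=2\int_0^\infty(1-\cos\alpha)e^{-\alpha|x|}d\alpha/\alpha$. Then $E_m=\int E_\alpha\,d\mu$ with the positive measure $d\mu=(1-\cos\alpha)d\alpha/\pi\alpha^2$, and

$$E_\alpha=-\min_v\int_0^L\Big[(v-s)^2+\frac{v'^2}{\alpha^2}\Big]dx=-\frac2\alpha\sum_{n=1}^{2N}\sum_{n'\in\mathbb Z}(-1)^{n-n'}e^{-\alpha|\xi_n-\xi_{n'}|}. \tag{16}$$

The minimum is over periodic $v$ and is attained at the convolution $v=(\alpha/2)e^{-\alpha|x|}*s$. Both expressions equal $\int_0^L(sv-1)dx$ for this $v$.

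In the regular SDS, symmetry makes the minimizer take the same value $v_\alpha\in(-1,1)$ at every wall. For arbitrary widths, restrict the minimum in Eq. (16) to functions equal to this $v_\alpha$ at every wall. The domains then decouple, and we obtain

$$E_m(d)\ge\sum_n\Phi_n(d_n),\qquad \Phi_n(d)=-\int\frac2\alpha\,[v_\alpha-(-1)^n]^2\tanh\frac{\alpha d}2\,d\mu. \tag{17}$$

For $a=b$ this is a chessboard estimate of the kind used in [5]. Equality holds at $d=\bar d$, so the gradients of the two sides also agree there. Moreover, $\Phi_n''>0$.

Put $d_n=\bar d_n(1+y_n)$ and $U(y)=E_m(d)-E_m(\bar d)-E_m'(\bar d)\cdot(d-\bar d)$. A convex function with positive second derivative exceeds its tangent quadratically near the point of contact and at least linearly far from it. Thus, for all $y_n>-1$,

$$U(y)\ge c\Psi(y),\qquad \Psi(y)=\sum_{n=1}^{2N}\psi(y_n),\qquad \psi(y)=\frac{y^2}{1+|y|}. \tag{18}$$

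*Upper bound on the energy.* By the second form in Eq. (16), the second differential of $E_m$ is $\sum_{i=1}^{2N}\sum_{j\in\mathbb Z}G_{ij}\,\delta d_i\,\delta d_j$, where $G_{ij}=G_{ji}$ and, for $i\le j$,

$$G_{ij}=4(-1)^{j-i}\int\alpha\,e^{-\alpha r_{ij}}L_i^-L_j^+\,d\mu,\qquad r_{ij}=r_{ji}=d_i+\dots+d_j. \tag{19}$$

Here $L_j^\pm=1-e^{-\alpha d_{j\pm1}}+e^{-\alpha(d_{j\pm1}+d_{j\pm2})}-\cdots$.

These series alternate and have decreasing terms, so $0\le L_j^\pm\le1$. Regard all $d_k$, $k\in\mathbb Z$, as independent, and write $\partial_k=\partial/\partial d_k$. The derivatives are alternating tails, so $|\partial_kL_j^+|\le\alpha e^{-\alpha(\xi_k-\xi_j)}$ and $|\partial_k\partial_{k'}L_j^+|\le\alpha^2e^{-\alpha(\xi_k-\xi_j)}$ for $k\ge k'>j$. Comparison with integrals gives $\sum_kd_k|\partial_kL_j^+|\le1$ and $\sum_{k,k'}d_kd_{k'}|\partial_k\partial_{k'}L_j^+|\le2$. The same holds for $L_i^-$.

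Using $(1+x+x^2)e^{-x}\le Ce^{-x/2}$ and $K(r/2)\le4K(r)$, we find

$$|G_{ij}|+\sum_kd_k|\partial_kG_{ij}|+\sum_{k,k'}d_kd_{k'}|\partial_k\partial_{k'}G_{ij}|\le CK(r_{ij}). \tag{20}$$

Since $K$ decreases,

$$\sum_jd_jK(r_{ij})\le d_iK(d_i)+2\int_{d_i}^\infty K\,dx\le\frac C{1+d_i}. \tag{21}$$

In this section $\nabla$ denotes differentiation in $(a,b)$ at fixed $y$. Taylor's formula along $d_n(t)=\bar d_n(1+ty_n)$ and Eq. (20) bound $U$, $|\nabla U|$ and $|\nabla^2U|$ by

$$C\int_0^1(1-t)\sum_{i,j}K(r_{ij}(t))\,|y_i|\,|y_j|\,dt.$$

By symmetry it suffices to sum over $|y_j|\le|y_i|$. The inequality $1+ty_j\ge(1-t)(1+t|y_j|)/2$ then gives $(1-t)|y_j|\le Cd_j(t)|y_i|/(1+t|y_i|)$. Also $1+d_i(t)\ge c(1+t|y_i|)$. By Eq. (21), the integrand is therefore at most $C\sum_iy_i^2/(1+t|y_i|)^2$. Integration yields

$$U+|\nabla U|+|\nabla^2U|\le C\Psi. \tag{22}$$

*Statistical integral.* We fix the mean widths $a$ and $b$, so that $\sum_{\rm odd}y_n=\sum_{\rm even}y_n=0$. These conditions determine $y_1,y_2$ and make the linear term in $U$ vanish. Define

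$$Q(\tau)=\int_{\text{all }y_n>-1}e^{-U/\tau}dy_3\cdots dy_{2N},\qquad \Lambda=\ln\frac{k_BT_{eff}}{\hbar\Omega}.$$

The momentum integral contributes $e^\Lambda/(\pi\sqrt\tau)$ per coordinate. We assign a factor $e^\Lambda$ to each of the two fixed collective coordinates, a convention that affects only nonextensive terms. The free energy is then

$$F=\frac{Lw}\pi-2N\tau(\Lambda-\chi_N),\qquad \chi_N=-\frac1{2N}\ln\Big[\Big(\frac{ab}{\pi^2\tau}\Big)^{N-1}Q(\tau)\Big]. \tag{23}$$

Since $\psi$ is convex, Eqs. (18) and (22) give $U(\vartheta y)\le C\vartheta\Psi(y)\le U(y)/2$ for a small fixed $\vartheta>0$. Rescaling the integral gives $Q(\tau)\ge\vartheta^{2N}Q(2\tau)$. By Jensen's inequality the Gibbs average satisfies $\exp(\langle U\rangle_\tau/2\tau)\le Q(2\tau)/Q(\tau)$. Hence $\langle U\rangle_\tau\le CN\tau$.

The domain of integration does not depend on $(a,b)$. Along any direction in $(a,b)$, the first and second derivatives of $-\ln Q$ are $\langle U'\rangle_\tau/\tau$ and $\langle U''\rangle_\tau/\tau-{\rm Var}(U')/\tau^2$. By Eqs. (18) and (22), at every temperature and for every $N$,

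$$|\nabla\chi_N|\le C,\qquad \nabla^2\chi_N\le C. \tag{24}$$

The second inequality is an upper bound on a quadratic form.

*Low temperatures.* Let $U_2=y\cdot\mathsf Gy/2$ be the quadratic part of $U$. By Eqs. (18) and (22), the eigenvalues of $\mathsf G$ lie in $[c,C]$. If all $|y_n|\le\delta\le1/2$, Eq. (20) and the summability of $K$ give $|U-U_2|\le C\delta U_2$.

In a long structure some $y_n$ are large at any temperature. Split $y=y'+y''$, where $y'$ retains the entries with $|y_n|\le\delta$. The difference $U(y)-U(y')-U(y'')$ is the integral of $\partial_t\partial_{t'}U(ty'+t'y'')$ over the unit square. There $d_j\ge c$ whenever $y_j'\ne0$, so Eqs. (20) and (21) bound this difference in modulus by $C\delta\sum_n|y_n''|$.

Consider the thresholds $\delta_k=2^{-k}/k_0$, $k=1,\dots,k_0$. For each entry,

$$\sum_{k:\ \delta_k<|y_n|}\delta_k|y_n|\le|y_n|\min(2|y_n|,1)\le3\psi(y_n).$$

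For at least one threshold the difference is therefore at most $C\Psi(y)/k_0\le CU(y)/k_0$. Given $\epsilon\in(0,1/2)$, we can thus fix $k_0$ so large that every $y$ satisfies, for some $k\le k_0$,

$$U(y)\ge(1-\epsilon)U_2(y')+c\Psi(y''). \tag{25}$$

To bound $Q$ from above, minimize $U_2(y')$ over its first two arguments and drop sites 1 and 2 from $\Psi(y'')$. The resulting quadratic form is a Schur complement of $\mathsf G$. Its eigenvalues lie in $[c,C]$, and its determinant is at least $c\det\mathsf G$. Deleting the rows and columns of $n$ sites reduces this determinant by at most a factor $C^n$. Summing over $k$ and over the set of sites carrying $y''$, we get

$$Q\le Ck_0\Big(\frac{2\pi\tau}{1-\epsilon}\Big)^{N-1}(\det\mathsf G)^{-1/2}\Big[1+\frac C{\sqrt\tau}\int_{|y|>\delta_{k_0}}e^{-c\psi(y)/\tau}dy\Big]^{2N}. \tag{26}$$

To bound $Q$ from below, keep only a cube $|y_n|\le\delta$ on which $U\le(1+\epsilon)U_2$. The constraint plane is the orthogonal complement of the two-dimensional $q=0$ subspace, which is invariant under $\mathsf G$. The measure $dy_3\cdots dy_{2N}$ is $1/N$ times the surface measure on this plane.

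Šidák's inequality [13] states that a centred Gaussian vector satisfies ${\rm Pr}(\text{all }|y_n|\le\delta)\ge\prod_n{\rm Pr}(|y_n|\le\delta)$. Here each variance is at most $C\tau$, so for small $\tau$

$$Q\ge\frac cN\Big(\frac{2\pi\tau}{1+\epsilon}\Big)^{N-1}(\det\mathsf G)^{-1/2}\Big[1-\frac{C\tau}{\delta^2}\Big]^{2N}. \tag{27}$$

The square brackets in Eqs. (26) and (27) do not depend on $N$ and tend to 1 as $\tau\to0$.

It remains to find the determinant. Since $\bar d_ny_n=x_n-x_{n-1}$ and $U_2=x\cdot Dx/\pi$, the $2\times2$ Bloch blocks of $\mathsf G$ satisfy

$$|1-e^{iq}|^2\det\mathsf G(q)=(2ab/\pi)^2\,\omega_1^2(q)\,\omega_2^2(q).$$

These blocks are uniformly positive. By Eq. (20) they are continuous in $q$ and continuously differentiable in $(a,b)$. Hence $N^{-1}\ln\det\mathsf G$ is a convergent Riemann sum, and $\ln|1-e^{iq}|$ integrates to zero. Since $\epsilon$ was arbitrary,

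$$\chi_N=\chi+o(1),\qquad \nabla\chi_N=\nabla\chi+o(1),\qquad \chi=\frac1{4\pi}\int_{-\pi}^\pi\ln[\omega_1(q)\omega_2(q)]\,dq. \tag{28}$$

From here on, $o(1)$ tends to zero uniformly on compact sets as $\tau\to0$ and $N\to\infty$, in either order or together.

The second relation in Eq. (28) follows from the first. Indeed, $\chi_N-C(a^2+b^2)$ is concave by Eq. (24). When differentiable concave functions converge to a differentiable limit on an open convex set, their gradients converge locally uniformly [14].

The same fact applies to $-(2N)^{-1}\ln[Q(\tau/t)/Q(\tau)]$, which is concave in $t$ and tends to $\frac12\ln t$. It gives $\langle U\rangle_\tau=N\tau[1+o(1)]$, that is, $\tau\,\partial\chi_N/\partial\tau=o(1)$. The free energy and entropy are therefore

$$F=\frac{Lw}\pi-2N\tau[\Lambda-\chi+o(1)],\qquad S=2Nk_B[\Lambda+1-\chi+o(1)]. \tag{29}$$

The straight-line spectrum of [3] corresponds to taking $a=b$ and replacing $e^{2\chi}$ by $4e^{-2}\ln\cosh(\eta/2)$. The geometric mean of the eigenvalues (4) does not exceed their arithmetic mean, so in fact $e^{2\chi}\le2\ln[(\eta/2)\coth(\eta/2)]$. The replacement is thus too large by an unbounded factor in thick films, where $\eta\to\infty$.

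# 4. Equilibrium period in a bias field

Let $z=(\eta,\rho)$, and let $\nabla$ now act on $z$. By Eq. (23),

$$\frac{\pi F}L=w(z;l_*)+\tau\eta\chi_N,\qquad l_*=l-\tau\Lambda. \tag{30}$$

We call $z$ an equilibrium if it is a stationary point of Eq. (30) at fixed $\tau$. This is the condition of zero chemical potential for DWs, whose number is not conserved. It differs from the prescription of [3], where $T_{eff}$ is varied together with $N$. We impose the dependence of $\tau$ on $z$ afterwards, as a self-consistency condition.

*The static structure.* By Eq. (18), the energy per period $\mathcal E(a,b)$ has a positive definite Hessian. Since $w=(\eta/2)\,\mathcal E(\rho/\eta,(2\pi-\rho)/\eta)$, the second differential of $w$ is that Hessian, divided by $2\eta$, evaluated on the vector $(d\rho-a\,d\eta,\,-d\rho-b\,d\eta)$. Hence the Hessian $w''$ is positive definite.

We say that the film is below saturation if $\inf w<0$. This property persists when $l>0$ is decreased. By Eq. (2), $w$ has a nonnegative lower limit at the boundary of the region $\eta>0$, $0<\rho<2\pi$, and at infinity. Below saturation it therefore has a unique minimum $z_0(l)=(\eta_0,\rho_0)$, and

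$$\Gamma(l)\equiv-\frac{d\eta_0}{dl}=[(w'')^{-1}]_{\eta\eta}>0.$$

Let $l_*$ range over a compact interval $\mathcal I$ of positive values below saturation. Fix a compact rectangle $\mathcal K$ in the region above that contains $z_0(\mathcal I)$ in its interior.

*The excited structure.* For small $\tau$ and large $N$, the global minimum of Eq. (30) lies inside $\mathcal K$. To see this, note that $U\ge0$ gives $Q\le[N^{N-1}/(N-1)!]^2\le e^{2N-2}$ for all $a,b>0$. Together with $ab\le\pi^2/\eta^2$ and $\ln(e/x)\le1/x$, this implies $\tau\eta\chi_N\ge-\sqrt\tau$ everywhere. Outside the interior of $\mathcal K$, convexity gives $w\ge\min w+c$. At $z_0(l_*)$, on the other hand, Eq. (28) gives $\pi F/L\le\min w+C\tau$.

Every equilibrium in $\mathcal K$ satisfies $\nabla w(z;l_*)=-\tau\nabla(\eta\chi_N)$. Uniform convexity of $w$ on $\mathcal K$ and Eq. (24) give, for every $N$,

$$|z-z_0(l_*)|\le C\tau. \tag{31}$$

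Expanding $\nabla w$ about $z_0(l_*)$ and using Eq. (28), we obtain

$$\boxed{\,z=z_0\Big(l-\tau\ln\frac{k_BT_{eff}}{\hbar\Omega}\Big)-\tau\big[(w'')^{-1}\nabla(\eta\chi)+o(1)\big],} \tag{32}$$

with the derivatives taken at $z_0(l_*)$.

Thus the excited SDS is the static SDS of a material with characteristic length $l_*$, corrected by a term determined by the exact spectrum (4). The product $\tau\Lambda$ need not be small compared with $l$, so Eq. (32) also describes finite changes of the period. At $H_0=0$ it reduces by symmetry to

$$\frac{\partial w}{\partial\eta}(\eta,\pi;l)=\tau\Big[\Lambda-\frac{\partial(\eta\chi)}{\partial\eta}+o(1)\Big]. \tag{33}$$

*Self-consistency.* Suppose that $\tau_{\max}$ is sufficiently small and that $l_*\in\mathcal I$ for $0\le\tau\le\tau_{\max}$. By Eq. (9), the preceding results then apply at all $\omega$ and $H$.

A stationary state is a pair $(z,\tau)$ in which $z\in\mathcal K$ is an equilibrium at temperature $\tau$, and $\tau$ is given by Eq. (8) for the structure $z$. If that function of $z$ is discontinuous, we admit any value between its lower and upper limits $\tau_-(z)$ and $\tau_+(z)$. This preserves the estimates of Section 2.

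A stationary state always exists. Let $z'(z,\tau)\in\mathcal K$ solve $\nabla w(z';l_*)=-\tau\nabla(\eta\chi_N)(z)$. By Eq. (24) and uniform convexity, $z'$ is well defined and continuous, including at $\tau=0$. The map $(z,\tau)\mapsto\{z'\}\times[\tau_-(z),\tau_+(z)]$ on $\mathcal K\times[0,\tau_{\max}]$ has a closed graph and convex values, so Kakutani's theorem gives a fixed point.

*Dependence on frequency and amplitude.* By Eq. (31), every stationary state satisfies

$$\eta-\eta_0(l)=\int_{l-\tau\Lambda}^l\Gamma(l')\,dl'+O(\tau). \tag{34}$$

This has three consequences.

(i) For $\Lambda>0$ the right side is at least $\tau(c\Lambda-C)$. Hence there is a constant $\Lambda_0$, independent of $N$, $\omega$ and $H$, such that the period is smaller than the static one whenever $k_BT_{eff}>e^{\Lambda_0}\hbar\Omega$.

(ii) By Eq. (7), $A\omega\to0$ when $H\to0$ at fixed $\omega$, and when $\omega\to0$ or $\omega\to\infty$ at fixed $H$. Then $\tau\to0$ by Eq. (9). When $H\to\infty$ at fixed $\omega$, $\tau\to0$ by Eq. (12). In all four limits the period returns to its static value, uniformly in $N$.

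(iii) At large amplitude and fixed $N$, with $H_1$ from Eq. (15) evaluated at $z_0(l)$,

$$\eta-\eta_0(l)=\Gamma(l)\,\tau\Big[\ln\frac{\tau E_0}{\hbar\Omega}+O(1+\tau\Lambda^2)\Big],\qquad \tau\simeq\frac{H_1}H. \tag{35}$$

Statements (i) and (ii) prove the following. *If $k_BT_{eff}>e^{\Lambda_0}\hbar\Omega$ at one point $(\omega,H)$, then the period is a nonmonotonic function of the amplitude at that frequency, and of the frequency at that amplitude. This holds at every bias field below saturation.*

The condition on $T_{eff}$ says that the DW oscillations are classical, which the theory already presupposes. It is compatible with small $\tau_{\max}$. If the pinning potential is scaled down at fixed $N$, $\omega$ and $H$, Eqs. (13) and (14) keep $\tau/\tau_{\max}$ bounded away from zero, while $E_0/\hbar\Omega\propto L_y$ is an independent parameter.

For the film considered in [3], $E_0/\hbar\Omega\approx6\times10^{14}$, $l=0.1$ and $\beta=5$. Taking $H_f=0.05$ as an example gives $\tau_{\max}\approx6\times10^{-4}$ and $\tau\Lambda<0.02$. Classical statistics loses its meaning for $\Lambda<0$, but there the shift (34) is only of order $\hbar\Omega/E_0$.

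# 5. Conclusion

The effective temperature of a pinned SDS has been derived from its equations of motion. It never exceeds a value set by the pinning field, and it decays as $H_1/H$ at large amplitude. The period has been found from the anharmonic statistical integral through first order in this temperature, at any bias field below saturation. Its nonmonotonic dependence on frequency and amplitude, including the large-amplitude branch missing from the calculated curve of [3], follows analytically.

The Gibbs form of the excited state remains a postulate. The linear restoring force in Eq. (5) describes a real film only while $A\ll\min(a,b)$, so Eq. (35) is relevant when $r_c$ is much smaller than the domain widths. The error constant in Eq. (13) depends on $N$, and we have not evaluated the constants numerically.
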